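\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Continuity of the stress]{Continuity of the stress for two-well energies\\ and integrands with one degenerate direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stress $D\Phi(Du)$ of a Lipschitz minimizer is continuous, in every dimension $N$, for two classes of degenerate scalar integrands $\Phi$. The first consists of the convex envelopes of two smooth, uniformly convex, nowhere tangent wells, with no symmetry assumed. The second consists of the convex $C^4$ functions whose Hessian has rank at least $N-1$. For strictly convex integrands in the second class, Lipschitz minimizers are therefore $C^1$.
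\end{abstract}

\maketitle

\section{Introduction}

A material with two phases, of energy densities $W_1$ and $W_2$, can lower its energy by forming fine laminates. In the scalar setting, its macroscopic behaviour is governed by the convex envelope
\begin{equation}\label{envelope}
\Phi=\big(\min\{W_1,W_2\}\big)^{**}.
\end{equation}
The same integrand describes the optimal mixture of two conductors; see \cite{Kohn,KS,MT}. Minimizers of $\int(\Phi(Du)-fu)\,dx$ solve
\begin{equation}\label{eq}
-\dvg D\Phi(Du)=f\quad\text{weakly in }E,
\end{equation}
where $E\subset\R^N$ is open and $N\ge2$. The graph of $\Phi$ typically contains segments, along which $Du$ is free to jump. The quantity that has a chance of being regular is the \emph{stress}
\[
\sigma=D\Phi(Du).
\]
Whether $\sigma$ is continuous is a basic question for any degenerate convex integrand. If $\Phi$ is strictly convex, it asks whether Lipschitz minimizers are $C^1$, which is the degenerate form of Hilbert's 19th problem surveyed in \cite{Mooney2}.

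Sobolev regularity of the stress in relaxed scalar problems was proved by Carstensen and M\"uller \cite{CM}, and by Casado-D\'{\i}az \cite{CD} in optimal design. Continuity has been studied mostly in the plane, starting with De Silva and Savin \cite{DS} and Santambrogio and Vespri \cite{SV}; see \cite{LL,LT} for recent progress. The work closest to ours is that of Lledos \cite{Lledos}, who obtained the continuity of the stress for several classes of planar equations without strict convexity.

Much less is known for $N\ge3$. By the work of Colombo and Figalli \cite{CF} and of Mooney \cite{Mooney1}, near any given point either $u$ is regular or $Du$ accumulates in the convex hull of the set where $\Phi$ degenerates. Mooney went inside the hull when that set is finite and lies in a two-dimensional plane. He also constructed, for $N=4$, a uniformly convex integrand with a Lipschitz minimizer whose gradient, and hence whose stress, is discontinuous. For \eqref{envelope} the degeneracy set has interior points, and these results leave the question open. We answer it as follows.

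\begin{theorem}\label{T1}
Let $N\ge2$, and let $\Phi$ belong to one of the following classes.

\smallskip
\noindent\textbf{(I)} $\Phi$ is given by \eqref{envelope}, where $W_1,W_2\in C^\infty(\R^N)$ are uniformly convex with bounded Hessians, and there is no point at which both $W_1=W_2$ and $DW_1=DW_2$.

\smallskip
\noindent\textbf{(II)} $\Phi\in C^4(\R^N)$ is convex and $\operatorname{rank}D^2\Phi\ge N-1$ everywhere.

\smallskip
If $u$ and $f$ are locally Lipschitz and satisfy \eqref{eq}, then $\sigma$ is continuous in $E$. If, in addition, $\Phi$ is strictly convex, then $u\in C^1(E)$.
\end{theorem}

Class (I) contains every pair of anisotropic conductors $W_i(P)=\frac12a_iP\cdot P+c_i$ with $c_1\ne c_2$. The positive definite tensors $a_1,a_2$ need not commute or be ordered. It also contains the double well $W_i(P)=|P-P_i|^2$, $P_1\neq P_2$. The theorem shows that the pure phases $\{W_1^*(\sigma)>W_2^*(\sigma)\}$ and $\{W_1^*(\sigma)<W_2^*(\sigma)\}$ are open. In the remaining region, the two gradients $DW_i^*(\sigma)$ that make up the laminate vary continuously, and so does its normal. In class (II), the size and shape of the degeneracy set are unrestricted. Thus one eigenvalue of a smooth Hessian may vanish, whereas by \cite{Mooney1} the Hessian cannot be allowed to blow up.

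Both cases follow from one estimate under the following structure conditions.

\smallskip
\noindent\textbf{(A1)} $\Phi$ is convex, $S=D\Phi$ is $\Lambda$-Lipschitz on $\R^N$, and $D^2\Phi\ge\lambda I$ a.e.\ outside a ball $B_L$, for some $\lambda,\Lambda,L>0$.

\smallskip
\noindent\textbf{(A2)} Every point of $\R^N$ has an open neighbourhood $\cO$ in which
\begin{equation}\label{split}
D^2\Phi=A_o+\gamma\,\nu\otimes\nu\quad\text{a.e.}
\end{equation}
Here $\gamma\ge0$ is measurable, while the symmetric matrix $A_o\ge0$ and the vector $\nu$ are Lipschitz. The kernel of $A_o$ is spanned by a unit vector $\xi$ with $\nu\cdot\xi\ne0$ and
\begin{equation}\label{xi}
|\xi(P)-\xi(Q)|^2\le C\,(S(P)-S(Q))\cdot(P-Q)\quad\text{for all }P,Q\in\cO.
\end{equation}

\begin{theorem}\label{T2}
Assume \textup{(A1)} and \textup{(A2)}, and let $M>0$. There is a function $\omega$ with $\omega(0^+)=0$, depending only on $\{N,\Phi,M\}$, with the following property. If $u\in W^{1,2}(B_R(x_o))$ solves \eqref{eq} in $B_R(x_o)$ and
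\[
R^{-N/2}\|Du\|_{L^2(B_R(x_o))}+R^2\|Df\|_{L^\infty(B_R(x_o))}\le M,
\]
then
\[
\osc_{B_r(x_o)}\sigma\le\omega(r/R)\quad\text{for all }r\in(0,R/2).
\]
\end{theorem}

Letting $R\to\infty$ gives a Liouville theorem: an entire Lipschitz solution with $f=0$ has constant stress. The modulus $\omega$ is obtained by compactness, and we do not know whether it can be taken to be a power.

\subsection{New techniques}
In the uniformly elliptic theory, if $Du$ is nearly extremal at one point, then the weak Harnack inequality makes it nearly extremal on most of a ball. Laminates show that this fails here. Proposition~\ref{P} provides a substitute: after a blow-up, the stress associated with an extremal gradient is attained on a whole \emph{hyperplane}. This is enough, because the stress has a scale-invariant $W^{1,2}$ bound, which forbids different constant traces on two hyperplanes.

For smooth degenerate operators, the propagation of maxima along the diffusive directions goes back to Bony \cite{Bony}. We need a version that survives a blow-up, and there are two obstacles. The coefficient $\gamma$ is discontinuous, and the hyperplanes $\xi(Du)^\perp$ need not be tangent to a foliation.

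As in the adjoint method of Evans \cite{Evans}, we use a Green function $G$ of the linearized operator, with pole at the nearly extremal point. There are two alternatives. If $G$ spreads over a set of positive measure, a logarithmic estimate produces the hyperplane. If $G$ concentrates, we show that it converges to the fundamental solution of an operator in $N-1$ variables.

The main step is Lemma~\ref{flux}, which shows that the set where $G$ is large carries almost no net flux in the direction $\xi$. Its proof uses a primitive along lines, in the spirit of the correctors for layered media \cite{MT}, together with the Sobolev inequality in the other $N-1$ variables.

\subsection{Organization of the paper}
Section~\ref{S2} contains two auxiliary lemmata and the regularization of \eqref{eq}. The propagation result is proved in Section~\ref{S3}, and Theorem~\ref{T2} in Section~\ref{S4}. In Section~\ref{S5} we verify the structure conditions and deduce Theorem~\ref{T1}.

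\section{Preliminary results}\label{S2}

\subsection{Notation}
We write $x=(y,t)\in\R^{N-1}\times\R$. Balls centred at the origin are denoted by $B_R$ in $\R^N$ and by $B_R'$ in $\R^{N-1}$. For a vector $V$, we let $V'$ collect its first $N-1$ components. Oscillations are essential oscillations, and
\[
\Theta(s)=\min\{1,(s-1)_+\}.
\]
Conditions (A1) and (A2) are in force until the end of Section~\ref{S4}. Being the $\Lambda$-Lipschitz gradient of a convex function, $S$ satisfies
\begin{equation}\label{coco}
|S(P)-S(Q)|^2\le\Lambda\,(S(P)-S(Q))\cdot(P-Q).
\end{equation}

\subsection{Two auxiliary lemmata}

\begin{lemma}\label{cross}
Let $\sigma\in W^{1,2}_{\rm loc}(\R^N;\R^N)$ satisfy $\int_{B_R}|D\sigma|^2\le CR^{N-2}$ for all $R\ge1$. If $\sigma$ has constant traces $a_1$ and $a_2$ on two hyperplanes, then $a_1=a_2$.
\end{lemma}

\begin{proof}
After a rotation, the hyperplanes are graphs of affine functions $l_1(y)$ and $l_2(y)$. We may assume that $l_1\not\equiv l_2$. The Cauchy--Schwarz inequality on vertical segments gives, for $R\ge1$,
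\[
|a_1-a_2|^2\int_{B_R'}\frac{dy}{|l_1-l_2|}\le\int_{B_{CR}}|D\sigma|^2\le CR^{N-2}.
\]
If $l_1-l_2$ is not constant, the first integral is infinite for large $R$. Otherwise it is a positive multiple of $R^{N-1}$. In both cases $a_1=a_2$.
\end{proof}

The next lemma is a variant of Allard's strong constancy lemma \cite{Allard}.

\begin{lemma}\label{allard}
Let $\cL=\sum_{i,j<N}b_{ij}\partial_i\partial_j$, with $(b_{ij})$ constant and positive definite. Suppose that $g\in L^1(\R^{N-1})$ satisfies
\[
\Big|\int g\,(\zeta-\cL\zeta)\,dy\Big|\le\eta\|\zeta\|_{C^2}\quad\text{for all }\zeta\in C_c^\infty(\R^{N-1}).
\]
Then $|\{|g|>a\}|\le C\eta/a$ for all $a>0$, with $C=C(N,\cL)$.
\end{lemma}

\begin{proof}
By the theorems of Hahn--Banach and Riesz, $(1-\cL)g=\sum_{|\alpha|\le2}\partial^\alpha\mu_\alpha$, where the measures $\mu_\alpha$ have total variation at most $C\eta$. Denoting mollification by a subscript $s$, we get
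\[
g_s=\sum_{|\alpha|\le2}\partial^\alpha(1-\cL)^{-1}(\mu_\alpha)_s.
\]
The operators $\partial^\alpha(1-\cL)^{-1}$ are Mikhlin multipliers, hence of weak type $(1,1)$ \cite[Theorem~6.2.7]{Grafakos}. This proves the estimate for $g_s$, and we let $s\to0$.
\end{proof}

\subsection{The regularized problem and energy estimates}
For $\eps\in(0,1)$ and Lipschitz $f$, consider
\begin{equation}\label{reg}
-\dvg\big(S(Du)+\eps Du\big)=f.
\end{equation}
For its solutions we still write $\sigma=S(Du)$.

\begin{lemma}\label{lin}
Let $u\in W^{1,2}_{\rm loc}$ solve \eqref{reg}. Then $Du$ is continuous and belongs to $W^{1,2}_{\rm loc}$. There is a measurable symmetric matrix field $A$, with $\eps I\le A\le(\Lambda+1)I$, such that
\begin{equation}\label{diff}
-\dvg(A\,D\partial_iu)=\partial_if,\qquad i=1,\dots,N.
\end{equation}
The quantity $\cH=\sum_iA\,D\partial_iu\cdot D\partial_iu$ satisfies
\begin{equation}\label{H}
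|D\sigma|^2+\eps|D^2u|^2\le C\cH.
\end{equation}
For each $\cO$ as in \textup{(A2)}, there is a function $\tilde\gamma(x)\ge0$ such that, a.e.\ on $\{Du\in\cO\}$,
\begin{equation}\label{Astr}
A=A_o(Du)+\tilde\gamma\,\nu(Du)\otimes\nu(Du)+\eps I,\qquad |D[\xi(Du)]|^2\le C\cH.
\end{equation}
Finally, if $B_{2R}$ lies in the domain, then, with all norms taken over $B_{2R}$,
\begin{align}
\sup_{B_R}|Du|&\le C\big(1+R^{-N/2}\|Du\|_{2}+R^2\|Df\|_\infty\big),\label{lip}\\
\int_{B_R}|D\sigma|^2&\le CR^{N-2}\big(\|Du\|_\infty+R^2\|Df\|_\infty\big)^2.\label{cacc}
\end{align}
The constants do not depend on $\eps$, $u$ or $f$.
\end{lemma}

\begin{proof}
Difference quotients give $u\in W^{2,2}_{\rm loc}$. Let $\Phi_s$ be the mollifications of $\Phi$, and let $\bar A$ be a weak$^*$ limit of $D^2\Phi_s(Du)$ as $s\to0$. Passing to the limit in the chain rule gives $D\sigma=\bar A\,D^2u$. Hence \eqref{diff} holds with $A=\bar A+\eps I$, and $Du$ is continuous by De Giorgi's theorem. Since $0\le\bar A\le\Lambda I$, we also obtain \eqref{H}.

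By \eqref{split}, we have $D^2\Phi_s=A_o+\gamma_s\,\nu\otimes\nu+O(s)$ locally uniformly in $\cO$. This yields the first part of \eqref{Astr}. Applying \eqref{xi} to difference quotients of $Du$ gives $|\partial_i[\xi(Du)]|^2\le C\,\partial_i\sigma\cdot\partial_iDu$, which is the second part.

By (A1), $A\ge\lambda I$ on $\{|Du|>L\}$. Thus $(\pm\partial_iu-L)_+$ are sub-solutions of a uniformly elliptic equation with right-hand side $|Df|$ and ellipticity constants independent of $\eps$. The local maximum estimate \cite[Theorem~8.17]{GT} gives \eqref{lip}. Estimate \eqref{cacc} is Caccioppoli's inequality for \eqref{diff}, combined with \eqref{H}.
\end{proof}

\section{Propagation of extremal gradients}\label{S3}

The following result replaces the weak Harnack inequality.

\begin{proposition}\label{P}
Let $u_k$ solve \eqref{reg} in $B_{2R_k}$, with parameter $\eps_k$ and right-hand side $f_k$, where $R_k\to\infty$, $\eps_k\to0$ and $\|Df_k\|_\infty\to0$. Assume that, for some $P,Z\in\R^N$ and some points $x_k\to0$,
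\[
Du_k(x_k)\to P,\qquad\sup_{B_{2R_k}}|Du_k-Z|\to|P-Z|.
\]
If $\sigma_k=S(Du_k)$ converges weakly in $W^{1,2}_{\rm loc}(\R^N)$ to $\sigma_\infty$, then the trace of $\sigma_\infty$ on some hyperplane equals $S(P)$.
\end{proposition}

Throughout this section $k$ is large, the index $k$ is often omitted, and constants do not depend on $k$.

\subsection{Preliminary estimates}
For numbers $\delta=\delta_k>0$ tending to zero, set
\[
v=2\delta^4+|Du-P|^2+2\big(|P-Z|^2-|Du-Z|^2\big).
\]
This is $-|Du|^2$ plus an affine function of $Du$. If $\delta_k\to0$ slowly enough, then \eqref{diff} and the assumptions give
\begin{equation}\label{v}
\begin{gathered}
v\ge\delta^4+|Du-P|^2,\qquad v(x_k)<3\delta^4,\\
-\dvg(A\,Dv)=2\cH+e,\qquad |e|\le\delta^4.
\end{gathered}
\end{equation}
The equation can be tested with bounded $W^{1,2}$ functions of compact support. We work in the open set
\[
U=\{v<\delta^2\}\cap B_{R_k},\quad\text{where }|Du-P|<\delta.
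\]

Rotate the coordinates so that $\xi(P)=e_N$. Near $P$, the vector $\xi$ is parallel to $n=(-\tau,1)$, where $\tau\in\R^{N-1}$ is a smooth function of $\xi$. From now on $A_o$, $\nu$, $\tau$ and $n$ are evaluated at $Du(x)$, unless another argument is shown. In $U$ we have $|\tau|\le C\delta$ and $|\nu\cdot n|\ge1/C$. Introduce the derivatives
\begin{equation}\label{frame}
Xw=D_yw+\tau\,\partial_tw,\qquad\text{so that}\qquad Dw=(Xw,0)+(\partial_tw)\,n.
\end{equation}
Since the kernel of $A_o$ is spanned by $n$, it follows from \eqref{Astr} that, a.e.\ in $U$,
\begin{equation}\label{coer}
|Xw|^2\le C\,A\,Dw\cdot Dw.
\end{equation}
In particular $|XDu|^2\le C\cH$. Using also \eqref{H} and \eqref{Astr}, we find, a.e.\ in $U$,
\begin{equation}\label{coef}
|D\tau|+|X\nu|+|XA_o|+|\dvg A_o|+\eps|D^2u|\le C\sqrt{\cH}.
\end{equation}
To see the bound on $\dvg A_o$, note that each column $V$ of $A_o$ is orthogonal to $n$. Thus $V_N=\tau\cdot V'$, and $\dvg V=X\cdot V'+\partial_t\tau\cdot V'$.

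Next, let $\varrho$ be the normalized indicator function of a ball centred at $x_k$, of radius at most $1/k$, on which $v<3\delta^4$. Let $G\in W_0^{1,2}(U)$ solve
\begin{equation}\label{G}
G-\dvg(A\,DG)=\varrho\quad\text{in }U.
\end{equation}
Then $0\le G\le\sup\varrho$. We extend $G$ by zero and write
\[
J=A\,DG,\qquad F=J\cdot n.
\]
Testing \eqref{G} with $\min\{G,K\}$ and using \eqref{coer}, we obtain
\begin{equation}\label{level}
\int_{\{G\le K\}}\big(J\cdot DG+|J|^2+|XG|^2\big)\le CK\quad\text{for all }K>0.
\end{equation}

For smooth $\psi\ge0$, test \eqref{G} with $\psi\min\{G/a,1\}$ and let $a\downarrow0$. This shows that $\varrho-G+\dvg J$ is a non-negative measure $\mu$ on $\R^N$, necessarily supported in $\partial U$. By mollification,
\begin{equation}\label{rep}
\int(G\psi+J\cdot D\psi)+\int\psi\,d\mu=\int\varrho\psi
\end{equation}
for every $\psi$ that is continuous and of class $W^{1,2}$ near $\overline U$. We take $\psi=1$, and then $\psi=v$. By \eqref{v} we have $\int J\cdot Dv=\int G(2\cH+e)$, and $v=\delta^2$ on $\partial U\cap B_{R_k}$. Therefore
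\begin{equation}\label{small}
\int G\le1,\qquad\int G\,(v+2\cH)\le4\delta^4,\qquad\mu(B_{R_k})\le4\delta^2.
\end{equation}

\subsection{The flux in the degenerate direction}
Estimate \eqref{level} bounds $\int|F|$ on each set $\{K<G<2K\}$, but these bounds cannot be summed. The next lemma finds a cancellation that can be.

\begin{lemma}\label{flux}
Let $h\in W^{1,2}(U)$ satisfy $|h|\le1$ and $|Xh|\le1+\sqrt\cH$. Then, for every $K\ge1$,
\[
\Big|\int\Theta(G/K)\,hF\Big|\le CK^{-\alpha},\qquad\alpha=\frac1{4(N-1)}.
\]
\end{lemma}

\begin{proof}
Set $\theta=\Theta(G/K)-\Theta(G/(2K))$. It suffices to prove that
\begin{equation}\label{goal}
\Big|\int\theta hF\Big|\le CK^{-\alpha},
\end{equation}
since $G$ is bounded and we may then sum over $K,2K,4K,\dots$. Let $b=\Theta(2G/K)$. Then $0\le\theta\le b^2\le2G/K$, and on $\{\theta\neq0\}$ we have $b=1$ and $G<4K$.

\smallskip
\emph{Step 1: a corrector.} Define
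\begin{gather*}
\phi(y,t)=\int_{-\infty}^t(hb^2)(y,s)\,ds,\qquad m(y)=\int_\R b^2\,dt,\\
\mathcal E(y)=\int_\R\big(|Xb|^2+(1+\cH)b^2\big)\,dt,
\end{gather*}
with all integrands extended by zero outside $U$. By \eqref{level} and \eqref{small},
\begin{equation}\label{mE}
\int m\,dy\le\int\mathcal E\,dy\le C/K.
\end{equation}
The functions $g=hb^2$ and $\tau g$ are bounded and belong to $W^{1,2}_0(U)$. Hence $\phi$ is bounded and locally in $W^{1,2}$, and a.e.\ in $U$,
\[
X\phi=\int_{-\infty}^t\big(D_yg+\partial_t(\tau g)\big)\,ds=\int_{-\infty}^t\big(Xg+g\,\partial_t\tau\big)\,ds.
\]
In the same way, $D_ym=\int_\R(X(b^2)+b^2\partial_t\tau)\,dt$. By \eqref{coef}, both integrands are bounded by $Cb\,(|Xb|+(1+\sqrt\cH)b)$. Consequently,
\begin{equation}\label{phi}
|\phi|\le m,\qquad|X\phi|\le C\sqrt{m\mathcal E},\qquad|D_ym|\le C\sqrt{m\mathcal E}.
\end{equation}

\smallskip
\emph{Step 2: lines on which $m$ is small.} For $\ell>0$, let $\chi(y)=1-\Theta(m(y)/\ell)$. By \eqref{phi},
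\[
|\chi\phi|\le2\ell,\qquad|X(\chi\phi)|\le C\sqrt{m\mathcal E}\;\mathbf 1_{\{m\le2\ell\}}.
\]
Test \eqref{G} with $\theta\chi\phi\in W^{1,2}_0(U)$. Since $|J\cdot D\theta|\le K^{-1}(J\cdot DG)\mathbf 1_{\{G\le4K\}}$, estimates \eqref{level} and \eqref{small} give
\[
\Big|\int\theta\,J\cdot D(\chi\phi)\Big|\le2\ell\int\big(\varrho+G+|J\cdot D\theta|\big)\le C\ell.
\]
By \eqref{frame}, on $\{\theta\ne0\}$ we have $J\cdot D(\chi\phi)=J'\cdot X(\chi\phi)+\chi hF$. Moreover,
\[
\int\theta|J||X(\chi\phi)|\le C\sqrt K\Big(\int b^2|X(\chi\phi)|^2\Big)^{\frac12}
\le C\sqrt K\Big(\int_{\{m\le2\ell\}}m^2\mathcal E\,dy\Big)^{\frac12}\le C\ell.
\]
We conclude that $|\int\chi\theta hF|\le C\ell$.

\smallskip
\emph{Step 3: the remaining lines.} By \eqref{mE} and \eqref{phi}, the function $Km$ is bounded in $W^{1,1}(\R^{N-1})$. By the Sobolev inequality and interpolation, it is also bounded in $L^{N/(N-1)}(\R^{N-1})$. Using \eqref{level} once more,
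\[
\int(1-\chi)\theta|hF|\le C\Big(\int_{\{m>\ell\}}Km\,dy\Big)^{\frac12}\le C(K\ell)^{-\frac1{2(N-1)}}.
\]
The choice $\ell=K^{-1/2}$ yields \eqref{goal}.
\end{proof}

We can now prove Proposition~\ref{P}. One of the following \textbf{two alternatives} holds. Either there are $a,R>0$ such that, along a subsequence,
\begin{equation}\label{alt1}
|\{G_k>a\}\cap B_R|\ge a,
\end{equation}
or
\begin{equation}\label{alt2}
|\{G_k>a\}\cap B_R|\to0\quad\text{for all }a,R>0.
\end{equation}

\subsection{Proof of Proposition~\ref{P} -- first alternative}
Assume \eqref{alt1}. By \eqref{small}, the set $\{G>a,\ v>\delta^3\}$ has measure at most $4\delta/a$. Hence $|\{v\le\delta^3\}\cap B_R|\ge a/2$. In $B_{R_k}$, consider
\[
w=\frac1{|\ln\delta|}\Big(\ln\frac{\delta^2}{v}\Big)_+.
\]
This function vanishes outside $U$, takes values in $[0,2]$, and satisfies $\int_{B_R}w\ge a/2$.

Test the equation in \eqref{v} with $\zeta^2/v$, where $\zeta$ is a fixed cutoff function. Since $|e|\le v$, we obtain, for every ball $B$,
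\[
\int_B\Big(\frac\cH v+\frac{A\,Dv\cdot Dv}{v^2}\Big)\le C(B).
\]
In view of \eqref{coer} and \eqref{coef}, the functions $Xw$, $w\,\partial_t\tau$ and $\tau w$ all tend to zero in $L^2(B)$. Therefore
\[
D_yw=Xw-\partial_t(\tau w)+w\,\partial_t\tau\to0
\]
in the sense of distributions. Along a subsequence, $w$ thus converges weakly$^*$ to a function $w_\infty(t)\ge0$ that does not vanish identically.

On the other hand, $w\,|\sigma_k-S(P)|\le2\Lambda\delta$, and $\sigma_k\to\sigma_\infty$ strongly in $L^2_{\rm loc}$. It follows that $\sigma_\infty=S(P)$ a.e.\ in $\R^{N-1}\times\{w_\infty>0\}$. For a.e.\ $t_o$ with $w_\infty(t_o)>0$, the hyperplane $\{t=t_o\}$ has the required property.

\subsection{Proof of Proposition~\ref{P} -- second alternative}
Assume \eqref{alt2}, and let $\cL=A_o(P):D^2$. This operator involves only the variables $y$ and is elliptic in them. We claim that
\begin{equation}\label{limit}
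\sup\Big\{\Big|\int G_k(\zeta-\cL\zeta)-\zeta(0)\Big|:\ \zeta\in C^\infty(\R^N),\ \|\zeta\|_{C^2}\le1\Big\}\to0.
\end{equation}

Suppose first that $\zeta$ is supported in a fixed ball $B_R$. All error terms below are uniform in such $\zeta$. By \eqref{rep} and \eqref{small},
\begin{equation}\label{first}
\int(G\zeta+J\cdot D\zeta)=\zeta(0)+o(1).
\end{equation}
In $U$ we decompose
\[
D\zeta=q+hn,\qquad h=\frac{\nu\cdot D\zeta}{\nu\cdot n}.
\]
Since $\nu\cdot q=0$ and $A_on=0$, the rough coefficient $\tilde\gamma$ drops out of $Aq$, and $Aq=A_oD\zeta+\eps q$. Hence
\[
J\cdot D\zeta=DG\cdot(A_oD\zeta+\eps q)+hF.
\]
By \eqref{coef}, we have $|\dvg(A_oD\zeta+\eps q)-\cL\zeta|\le C(\delta+\eps+\sqrt\cH)$ in $U$. Integrating by parts and using \eqref{small}, we get
\begin{equation}\label{second}
\int J\cdot D\zeta=-\int G\,\cL\zeta+\int hF+o(1).
\end{equation}

Again by \eqref{coef}, Lemma~\ref{flux} applies to $h/C$. We use it for the high levels of $G$, and \eqref{level} on the sets $\{G\le a\}$ and $\{a<G\le2K\}$. For $0<a<1\le K$, this gives
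\[
\Big|\int hF\Big|\le CK^{-\alpha}+C\sqrt{a|B_R|}+C\sqrt{K\,|\{G>a\}\cap B_R|}.
\]
Let $k\to\infty$, using \eqref{alt2}, and then let $a\to0$ and $K\to\infty$. We find that $\int hF\to0$. Together with \eqref{first} and \eqref{second}, this proves \eqref{limit} for $\zeta$ supported in $B_R$.

Taking for $\zeta$ a standard cutoff function in $B_R$, and recalling that $\int G_k\le1$, we deduce
\[
\limsup_{k\to\infty}\int_{\R^N\setminus B_R}G_k\le CR^{-2}\quad\text{for }R\ge1.
\]
A general $\zeta$ is the sum of a function supported in $B_{2R}$ and one vanishing in $B_R$, both with bounded $C^2$ norm. So the upper limit in \eqref{limit} is at most $CR^{-2}$, and the claim follows.

Fix $s\in(0,1)$. Applying \eqref{limit} to functions of $t$ alone shows that $\int_{\{|t|>s\}}G_k\to0$. Set
\[
g_k(y)=\int_{-s}^sG_k(y,t)\,dt,
\]
and let $\Gamma\in L^1(\R^{N-1})$ be the fundamental solution of $1-\cL$. Applying \eqref{limit} to functions of $y$ alone, we see that $g_k-\Gamma$ satisfies the assumption of Lemma~\ref{allard} with $\eta\to0$. Thus $g_k\to\Gamma$ in measure. Since $\Gamma>0$,
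\[
|\{g_k=0\}\cap B_R'|\to0\quad\text{for every }R.
\]

For a.e.\ $y$ with $g_k(y)>0$, the segment $\{y\}\times(-s,s)$ meets $U$, so that
\[
|\sigma_k(y,0)-S(P)|\le\Lambda\delta+\int_{-s}^s|\partial_t\sigma_k(y,t)|\,dt.
\]
The functions $\sigma_k$ are bounded in $L^\infty$ and in $W^{1,2}_{\rm loc}$. Hence
\[
\limsup_{k\to\infty}\int_{B_R'}|\sigma_k(y,0)-S(P)|\,dy\le C(R)\sqrt s.
\]
Since $s$ and $R$ are arbitrary and the traces converge weakly, the trace of $\sigma_\infty$ on $\{t=0\}$ is $S(P)$. This completes the proof of Proposition~\ref{P}.\qed

\section{Proof of Theorem~\ref{T2}}\label{S4}

\subsection{Reduction to the regularized problem}
By translation and scaling, we may assume that $B_R(x_o)=B_1$. Let $u^\eps\in u+W^{1,2}_0(B_1)$ solve \eqref{reg}. Testing the difference of the two equations with $u^\eps-u$ and using \eqref{coco}, we obtain
\[
\frac1\Lambda\int_{B_1}|S(Du^\eps)-S(Du)|^2\le\eps\int_{B_1}Du^\eps\cdot(Du-Du^\eps).
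\]
Hence $\|Du^\eps\|_2\le\|Du\|_2$ and $S(Du^\eps)\to S(Du)$ in $L^2(B_1)$. By \eqref{lip}, we have $|Du^\eps|\le M'$ in $B_{1/2}$, with $M'=M'(N,\Phi,M)$. It is therefore enough to prove the following statement.

\smallskip
\emph{For each $\eta>0$ there is $r\in(0,\frac12)$ such that $\osc_{B_r}S(Du)\le\eta$ whenever $\eps<r$ and $u$ solves \eqref{reg} in $B_{1/2}$, with $|Du|\le M'$ and $|Df|\le M$.}

\smallskip
Suppose that this fails. Then there are $\eta>0$, sequences $\eps_k,r_k\to0$, and corresponding solutions $u_k$ with
\begin{equation}\label{contra}
\osc_{B_{r_k}}S(Du_k)>\eta.
\end{equation}

\subsection{The blow-up}
Pass to a subsequence such that, for each $j\ge2$, the compact sets $Du_k(\overline B_{2^{-j}})$ converge in the Hausdorff distance to a set $\cK_j$. The sets $\cK_j$ decrease to a non-empty compact set $\cK$. Let $s_k=2^{-j_k}$, where $j_k\to\infty$ so slowly that
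\begin{equation}\label{haus}
r_k\le s_k^3,\qquad Du_k(\overline B_{s_k})\to\cK,\qquad Du_k(\overline B_{s_k^3})\to\cK.
\end{equation}
The functions $\tilde u_k(x)=s_k^{-2}u_k(s_k^2x)$ solve \eqref{reg} in $B_{1/s_k}$, with right-hand sides whose gradients are bounded by $Ms_k^4$. By \eqref{cacc}, along a further subsequence $S(D\tilde u_k)\rightharpoonup\sigma_\infty$ in $W^{1,2}_{\rm loc}(\R^N)$, and
\[
\int_{B_R}|D\sigma_\infty|^2\le CR^{N-2}\quad\text{for all }R>0.
\]

\subsection{Conclusion}
Call $P\in\cK$ a \emph{farthest point} if it maximizes over $\cK$ the distance to some $Z\in\R^N$. By \eqref{haus}, Proposition~\ref{P} applies to $\tilde u_k$ and to every such pair $(P,Z)$. So $\sigma_\infty$ has trace $S(P)$ on some hyperplane. By Lemma~\ref{cross}, $S$ takes the same value $\sigma_o$ at all farthest points.

The set $\mathcal C=\{S=\sigma_o\}$ is closed and convex, because it is the set of minimizers of $P\mapsto\Phi(P)-\sigma_o\cdot P$. We claim that $\cK\subset\mathcal C$. Otherwise there are $Q\in\cK$ and a vector $z$ with $z\cdot Q>\sup_{P\in\mathcal C}z\cdot P$. A point $P\in\cK$ farthest from $-jz$ satisfies $z\cdot P\ge z\cdot Q-C/j$. For large $j$ it lies outside $\mathcal C$, which is impossible.

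Thus $S$ is constant on $\cK$. By \eqref{haus}, this contradicts \eqref{contra}, and Theorem~\ref{T2} is proved.\qed

\section{Proof of Theorem~\ref{T1}}\label{S5}

The statement is local, so we may assume that $|Du|$ and $|\sigma|$ are at most $T-1$, for some $T>1$. Fix a smooth, convex, radial function $\Psi\ge0$ that vanishes exactly on $\overline B_T$, has bounded Hessian, and satisfies $D^2\Psi\ge I$ outside $B_{T+1}$.

We shall modify $\Phi$, without changing $\sigma$, so that (A1) and (A2) hold. Theorem~\ref{T2} then gives the continuity of $\sigma$. If $\Phi$ is strictly convex, then $D\Phi$ has a continuous inverse on $D\Phi(\overline B_T)$, and $Du$ is continuous too.

Condition (A2) is immediate near any point where $D^2\Phi$ is Lipschitz and positive definite. There one takes $\xi=e_N$, $\nu=D^2\Phi\,e_N$ and $\gamma=1/\nu_N$.

\subsection{Two-well energies}
The Legendre transforms $W_i^*$ are smooth and uniformly convex, with bounded Hessians. The function $\Phi^*=\max\{W_1^*,W_2^*\}$ is uniformly convex, so $S=D\Phi$ is Lipschitz. Let $\Xi=W_2^*-W_1^*$. The non-tangency assumption says exactly that $D\Xi\ne0$ on $\Sigma=\{\Xi=0\}$.

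We may assume that $\Sigma$ is bounded. Indeed, replace $W_2^*$ by $W_2^*+c\Psi$. This does not change $\Phi^*$ on $B_T$, so it preserves the relation $Du\in\partial\Phi^*(\sigma)$. For large $c$, the function $\Xi+c\Psi$ is positive outside a ball. By Sard's theorem we can choose $c$ to be a regular value of $-\Xi/\Psi$ on $\{\Psi>0\}$, and then $0$ is a regular value of $\Xi+c\Psi$.

Near any $P$ with $S(P)\notin\Sigma$, the map $S$ coincides with $DW_1$ or with $DW_2$. This gives (A2) at such points. It also gives (A1), because $|S(P)|\to\infty$ as $|P|\to\infty$.

Now consider a small neighbourhood of a point that $S$ maps into $\Sigma$. There the vector $d=D\Xi(S(P))$ stays away from zero. The relation $P\in\partial\Phi^*(S(P))$ gives
\begin{equation}\label{fraction}
P=DW_1^*(S(P))+\vartheta(P)\,D\Xi(S(P)),\qquad\vartheta(P)\in[0,1],
\end{equation}
and this identity shows that $\vartheta$ is Lipschitz. Hence the matrix
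\[
\mathsf M=(1-\vartheta)\,D^2W_1^*(S)+\vartheta\,D^2W_2^*(S)
\]
is Lipschitz and positive definite. Set $\nu=\mathsf M^{-1}d$, so that $\nu\cdot d>0$. Differentiating \eqref{fraction}, we find
\[
D^2\Phi=\mathsf M^{-1}-\nu\otimes D\vartheta\quad\text{a.e.}
\]
By symmetry, $\nu\otimes D\vartheta$ is a multiple of $\nu\otimes\nu$. Thus \eqref{split} holds, for some measurable $\gamma$, with
\[
A_o=\mathsf M^{-1}-\frac{\nu\otimes\nu}{\nu\cdot d}.
\]
By the Cauchy--Schwarz inequality, $A_o\ge0$, and its kernel is spanned by $\xi=d/|d|$. Furthermore, $\gamma\,(\nu\cdot d)^2=D^2\Phi\,d\cdot d\ge0$. Finally, $\xi$ is a Lipschitz function of $S(P)$, so \eqref{xi} follows from \eqref{coco}. This proves case (I).

\subsection{Smooth integrands}
Let $\zeta\in C_c^\infty(\R^N)$ equal one on $B_{T+1}$. For large $c$, the function $\zeta\Phi+c\Psi$ still belongs to class (II), agrees with $\Phi$ on $B_T$, and satisfies (A1). We call it $\Phi$ again.

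It remains to check (A2) in a small ball around a point where the Hessian has rank $N-1$. There the least eigenvalue $\gamma$ of $D^2\Phi$ is simple. Hence $\gamma$ and a corresponding unit eigenvector $\xi$ are of class $C^2$. Then \eqref{split} holds with $\nu=\xi$ and $A_o=D^2\Phi-\gamma\,\xi\otimes\xi$.

A non-negative $C^2$ function locally satisfies Glaeser's inequality $|D\gamma|^2\le C\gamma$ \cite{Glaeser}. By the symmetry of third derivatives, $D\gamma=D^3\Phi[\xi,\xi,\cdot\,]=(\partial_\xi D^2\Phi)\xi$. Differentiating $D^2\Phi\,\xi=\gamma\xi$ in the direction $\xi$ therefore gives
\[
(D^2\Phi-\gamma I)\,\partial_\xi\xi=(\partial_\xi\gamma)\,\xi-D\gamma.
\]
Since $\partial_\xi\xi\perp\xi$, we deduce that $|\partial_\xi\xi|^2\le C\gamma$. For any vector $z=z^\perp+s\xi$ with $z^\perp\perp\xi$, it follows that
\[
|\partial_z\xi|^2\le C\big(|z^\perp|^2+\gamma s^2\big)\le C\,D^2\Phi\,z\cdot z.
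\]
Taking $z=P-Q$ and integrating along the segment from $Q$ to $P$ yields \eqref{xi}. This proves case (II).\qed

\end{document}
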